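\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ht}{\widetilde H^s}
\newcommand{\one}{\mathbf 1}
\newcommand{\ON}{O(N^{-\infty})}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Sharp stability for measurable fractional conductivities]{The fractional Calder\'on problem with measurable conductivities: sharp stability and disjoint data}
\author{Claude}
\date{Autonomous unpublished manuscript}

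\begin{document}

\begin{abstract}
We study the inverse problem for the fractional conductivity equation when the conductivity $\gamma$ is only measurable and uniformly elliptic. We prove that an error $\eps$ in the partial exterior \emph{Dirichlet-to-Neumann map} causes an error of at most $C|\log\eps|^{-r}$ for $\gamma^{1/2}$ in $H^{-r}_{loc}$, for every $r>0$. This holds on the whole space if the two measurement sets overlap. It holds for disjoint sets if $\gamma$ is known outside a compact subset of the domain. For $n\geq2$ the exponent is optimal, even with full data. We also describe all pairs of conductivities that have the same data on two disjoint subsets of a connected exterior, and we give reconstruction procedures. These results answer three questions of Uhlmann and Zimmermann. The method also yields the optimal stability exponent for compactly supported perturbations of the potential in the fractional Schr\"odinger equation.

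\medskip
\noindent{\bf Keywords.} Fractional conductivity equation, Calder\'on problem, logarithmic stability, disjoint data, Liouville reduction, Runge approximation.

\noindent{\bf Mathematics Subject Classification (2020)}: Primary 35R30; secondary 35R11, 35R25
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The problem posed by Calder\'on in \cite{Cal80} is to find the coefficient of the equation $\operatorname{div}(\gamma\nabla u)=0$ from the boundary voltages and currents of its solutions, which are encoded in the \emph{Dirichlet-to-Neumann map} (DN map). Uniqueness holds for regular conductivities in dimensions $n\geq3$ \cite{SU87} and for all uniformly elliptic measurable conductivities in the plane \cite{AP06}. A measurable counterexample in dimension three was recently given in \cite{Ope26}. Under a priori regularity bounds, Alessandrini \cite{Ale88} proved that the inverse map has a logarithmic modulus of continuity, and Mandache \cite{Man01} showed that a logarithmic modulus cannot be avoided.

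The nonlocal theory began with the work \cite{GSU20} on the operator $(-\Delta)^s+q$. For this operator, R\"uland and Salo proved logarithmic stability \cite{RS20} and exponential instability \cite{RS18}, with exponents that do not match. The inverse problem for the fractional conductivity equation was introduced in \cite{Cov20}. Regular conductivities are determined on all of $\R^n$ if sources and measurements share an open set \cite{CRZ22,RZ24}, and Lin, Railo and Zimmermann \cite{LRZ22} proved the parabolic version of this result. For disjoint sets global uniqueness fails \cite{RZ23}. Logarithmic stability with data on the whole exterior was obtained in \cite{CRTZ24}. For partial data, the article \cite{CKR25} gives a double logarithmic estimate if the conductivities agree on the measurement set and their difference has compact support, and a logarithmic one if they agree in the whole exterior. For numerical reconstruction see \cite{DRR26}.

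These uniqueness and stability results pass through the potential $q_\gamma=-\gamma^{-1/2}(-\Delta)^s(\gamma^{1/2}-1)$ and therefore need derivatives of $\gamma$. Uhlmann and Zimmermann \cite{UZ26} removed all regularity assumptions from the uniqueness theorem with one measurement set. They left three problems open for measurable conductivities: disjoint data, quantitative stability and reconstruction. These are the subject of the present article.

\subsection{Mathematical modeling and main results}
Let $n\geq1$ and $0<s<1$. Let $\Omega\subset\R^n$ be a nonempty bounded open set, and let $W_1,W_2$ be nonempty open subsets of $\Omega_e:=\R^n\setminus\overline\Omega$. We fix $0<\lambda<1$ and denote by $\Gamma_\lambda$ the set of measurable functions $\gamma$ on $\R^n$ with $\lambda^2\leq\gamma\leq\lambda^{-2}$. We always write
\[
a:=\gamma^{1/2},\qquad k(x):=C_{n,s}|x|^{-n-2s},
\]
where $C_{n,s}>0$ is the normalization constant of $(-\Delta)^s$. The fractional conductivity operator $L_\gamma$ is the operator associated with the form
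\begin{equation}\label{eq:form}
\E_\gamma(u,v):=\frac12\int_{\R^{2n}}a(x)a(y)k(x-y)(u(x)-u(y))(v(x)-v(y))\,dxdy.
\end{equation}
For $f\in H^s(\R^n)$, let $u_f$ be the weak solution of
\begin{equation}\label{eq:main}
\begin{cases}
L_\gamma u=0&\text{in }\Omega,\\
u=f&\text{in }\Omega_e,
\end{cases}
\end{equation}
and define the DN map by $\langle\Lambda_\gamma f,g\rangle:=\E_\gamma(u_f,g)$. We compare two conductivities through the condition
\begin{equation}\label{eq:data}
|\langle(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})f,g\rangle|\leq\eps\|f\|_{H^s}\|g\|_{H^s}\quad\text{for all }f\in C_c^\infty(W_1),\ g\in C_c^\infty(W_2).
\end{equation}

\begin{question}
Suppose that $\gamma_1,\gamma_2\in\Gamma_\lambda$ satisfy \eqref{eq:data}. How large can
\[
m:=\gamma_1^{1/2}-\gamma_2^{1/2}
\]
be? If $\eps=0$ and $W_1\cap W_2=\emptyset$, how are $\gamma_1$ and $\gamma_2$ related?
\end{question}

Constants may depend on $n,s,\lambda,\Omega,W_1,W_2$ and on the objects $K,\zeta,r,t,M$ below. They never depend on the conductivities or on $\eps$.

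\begin{theorem}[Sharp stability]\label{thm:stab}
Let $\gamma_1,\gamma_2\in\Gamma_\lambda$ satisfy \eqref{eq:data} with $0<\eps<1/2$. Assume one of the following:
\begin{enumerate}[(a)]
\item $W_1\cap W_2\neq\emptyset$;
\item $\gamma_1=\gamma_2$ outside a compact set $K\subset\Omega$.
\end{enumerate}
Then for all $\zeta\in C_c^\infty(\R^n)$ and $r\geq0$,
\[
\|\zeta m\|_{H^{-r}}\leq C|\log\eps|^{-r}.
\]
More generally, if $\|\zeta m\|_{H^t}\leq M$ for some $t\geq0$, then
\begin{equation}\label{eq:stab}
\|\zeta m\|_{H^{-r}}\leq C|\log\eps|^{-r-t}.
\end{equation}
\end{theorem}

In case (a) the conductivities are unknown everywhere, and nothing is assumed about them at infinity. In case (b) the sets $W_1,W_2$ are arbitrary. For $r=0$, \eqref{eq:stab} is a local $L^2$ estimate for $\gamma_1-\gamma_2$, and to our knowledge its exponent is new for smooth conductivities too. The next theorem shows that \eqref{eq:stab} cannot be improved. The case $r=t=0$ also shows that there is no $L^2$ stability in the full class $\Gamma_\lambda$.

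\begin{theorem}[Optimality]\label{thm:opt}
Let $n\geq2$ and $r,t\geq0$, and fix a ball in $\Omega$. There are $c,C>0$ such that for every large $N\in\N$ one can find smooth $\gamma_\pm\in\Gamma_\lambda$, equal to one outside this ball, with
\[
\|\gamma_\pm^{1/2}-1\|_{H^t}\leq C,\qquad \|\gamma_+^{1/2}-\gamma_-^{1/2}\|_{H^{-r}}\geq cN^{-r-t}
\]
and $|\langle(\Lambda_{\gamma_+}-\Lambda_{\gamma_-})f,g\rangle|\leq Ce^{-cN}\|f\|_{H^s}\|g\|_{H^s}$ for all $f,g\in H^s(\R^n)$.
\end{theorem}

For arbitrary $W_1,W_2$ we can also let the conductivities differ up to the boundary. In this case we obtain the sharp exponent only for small $r+t$, and we do not know the best value of the threshold $\beta_0$.

\begin{theorem}[Stability up to the boundary]\label{thm:bdry}
Let $\Omega$ have Lipschitz boundary. There is $\beta_0=\beta_0(n,s,\lambda,\Omega)>0$ with the following property. Let $\gamma_1,\gamma_2\in\Gamma_\lambda$ agree outside $\Omega$ and satisfy \eqref{eq:data} with $0<\eps<1/2$. If $r,t\geq0$ and $\|m\|_{H^t}\leq M$, then
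\[
\|m\|_{H^{-r}}\leq C|\log\eps|^{-\min(r+t,\beta_0)}.
\]
\end{theorem}

For $t=0$ the a priori bound is automatic. Hence disjoint data determine a measurable conductivity that is known in the exterior. If it is not known there, the ambiguity can be described completely.

\begin{theorem}[Disjoint data]\label{thm:gauge}
Let $\gamma_1,\gamma_2\in\Gamma_\lambda$ and $W_1\cap W_2=\emptyset$. Suppose that $W_1\cup W_2$ lies in one connected component of $\Omega_e$, or else that $\gamma_1=\gamma_2$ in $W_1\cup W_2$. Then \eqref{eq:data} holds with $\eps=0$ if and only if both of the following hold:
\begin{enumerate}[(i)]
\item $\gamma_2=c\gamma_1$ in $W_1$ and $\gamma_2=c^{-1}\gamma_1$ in $W_2$ for a constant $c>0$;
\item $h:=(\gamma_2/\gamma_1)^{1/2}$ belongs to $H^s_{loc}(\Omega)$ and solves $L_{\gamma_1}h=0$ in $\Omega$.
\end{enumerate}
\end{theorem}

For regular conductivities that agree in $W_1\cup W_2$, condition (ii) is the invariance found in \cite{CRZ22,RZ23}. Reconstruction procedures are given in Section~\ref{sec:rec}.

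\medskip
\noindent\textbf{Ideas of the proof.}
We use the scheme of \cite{LRZ22}, which builds on \cite{CRZ22,RZ24}. One determines the coefficient on the measurement set by concentrating the exterior data, and then removes the known exterior interaction from the DN map. What remains is a nonlocal Neumann derivative, to which one applies the Liouville reduction, Runge approximation and unique continuation.

For measurable $\gamma$ the potential $q_\gamma$ has no meaning, but the inverse $G_\gamma=aL_\gamma^{-1}a$ of the reduced operator is still bounded on $L^2(\Omega)$. A Runge approximation of plane waves of frequency $N$ at cost $e^{CN}$ shows that the data control $G_{\gamma_1}-G_{\gamma_2}$ up to frequency $c|\log\eps|$. The main difficulty is to return from $G_\gamma$ to $\gamma$ without losing in the exponent. In the region where the conductivities agree, we consider the difference $w$ of two solutions. It satisfies a Caccioppoli inequality, while $aw$ has almost no low frequencies. Since $a$ is positive, these two facts can be played against each other repeatedly, and each step gains a factor $|\log\eps|^{-s}$.

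\subsection{Organization of the article}
Section~\ref{sec:prelim} collects notation and elementary lemmas. In Section~\ref{sec:forward} we express the DN map through $G_\gamma$. Exterior determination is treated in Section~\ref{sec:ext}, the Liouville reduction in Section~\ref{sec:liou} and the Runge approximation in Section~\ref{sec:runge}. Theorems~\ref{thm:stab}, \ref{thm:bdry} and \ref{thm:gauge} are proved in Section~\ref{sec:global}, and Theorem~\ref{thm:opt} in Section~\ref{sec:opt}. Appendix~\ref{sec:app} concerns the fractional Schr\"odinger equation.

\section{Preliminaries}\label{sec:prelim}

Identities between measurable functions hold almost everywhere. We write $B_\rho$ for the ball of radius $\rho$ about the origin, $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and $(u,v)=\int uv\,dx$, without complex conjugation. An index $j=1,2$ refers to $\gamma_j$, and $\E_0$ is the form with $\gamma\equiv1$.

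\subsection{Fractional Sobolev spaces}
Let $\|u\|_{H^r}:=\|(1-\Delta)^{r/2}u\|_2$, and let $\Ht(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. This space is preserved by the maps $u\mapsto(u-c)_+$ with $c\geq0$. By the fractional Poincar\'e inequality, $\E_\gamma(u,u)$ is comparable to $\|u\|_{H^s}^2$ on $\Ht(\Omega)$, uniformly in $\gamma\in\Gamma_\lambda$. The bounded $H^s$ functions with compact support in $\Omega$ form an algebra $\mathcal C$, which is dense in $\Ht(\Omega)$.

For $N\geq1$, let $\Pi_N$ be the Fourier projection onto $\{|\xi|\leq N\}$. A quantity is $\ON$ if it is bounded by $C_LN^{-L}$ for every $L$.

\begin{lemma}\label{lem:freq}
Let $\psi$ be a tempered distribution with $|\hat\psi(\xi)|\leq C(1+|\xi|^2)$ and $\int_{|\xi|\leq N}|\hat\psi|\,d\xi=\ON$. Then, uniformly for $\zeta$ in bounded subsets of the Schwartz space, $\widehat{\zeta\psi}=\ON$ on $B_{N/2}$. In particular $(\zeta,\psi)=\ON$. If $\zeta\psi\in L^2$ and $r\geq0$, then
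\begin{equation}\label{eq:freq}
\|\zeta\psi\|_{H^{-r}}\leq CN^{-r}\|\zeta\psi\|_2+\ON.
\end{equation}
\end{lemma}

\begin{proof}
Let $|\xi|\leq N/2$. In $\int\hat\zeta(\xi-\eta)\hat\psi(\eta)\,d\eta$, the region $|\eta|\leq N$ is controlled by the hypothesis. On its complement $|\xi-\eta|\geq|\eta|/2$, and we use the rapid decay of $\hat\zeta$. For \eqref{eq:freq}, split the norm at frequency $N/2$.
\end{proof}

\subsection{Some identities for nonlocal forms}
With $[u]:=u(x)-u(y)$, expanding both sides gives
\begin{equation}\label{eq:alg}
h(x)h(y)[u][v]=[hu][hv]-[h][huv].
\end{equation}
This is the identity behind the fractional Liouville reduction of \cite{Cov20}. For measurable $A\subset\R^n$, we denote by $\E_\gamma^A$ the form \eqref{eq:form} with the integration restricted to $A\times A$.

\begin{lemma}\label{lem:id}
Let $\gamma,\gamma_1,\gamma_2\in\Gamma_\lambda$, $u,v\in H^s(\R^n)$ and $\chi\in C_c^\infty(\R^n)$.
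\begin{enumerate}[(i)]
\item If $\dist(\supp u,\supp v)>0$, then $\E_\gamma(u,v)=-(av,k*(au))$.
\item If $u=v=0$ outside $A$, then $\E_\gamma(u,v)=\E_\gamma^A(u,v)+(auv,k*(a\one_{A^c}))$.
\item If $\supp v$ is compact and disjoint from $\supp\nabla\chi$, then $\E_\gamma(v,\chi)=(av,\varrho_\gamma)$, where
\[
\varrho_\gamma(x):=\int a(y)(\chi(x)-\chi(y))k(x-y)\,dy.
\]
The function $\varrho_\gamma$ is smooth outside $\supp\nabla\chi$, with local bounds independent of $\gamma$.
\item If $m$ vanishes outside a compact set $K$, $\supp v\cap K=\emptyset$ and $u$ equals a constant $c$ on $K$, then $\E_1(u,v)-\E_2(u,v)=(a_1v(u-c),k*m)$.
\item $\E_\gamma(\chi u,\chi u)\leq\E_\gamma(u,\chi^2u)+C_\chi\|u\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (i)--(iv) follow by splitting the domain of integration and using the symmetry in $x,y$. In (iii) the integrand of $\varrho_\gamma$ vanishes for $y$ near $x$, so we may differentiate under the integral. In (iv) only pairs with exactly one point in $K$ contribute. For (v), apply \eqref{eq:alg} with $(u,\chi,\chi)$ in place of $(h,u,v)$ and use $\sup_x\int[\chi]^2k(x-y)\,dy<\infty$.
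\end{proof}

\subsection{Propagation of smallness}

\begin{lemma}\label{lem:small}
Let $F$ be holomorphic with $|F|\leq C_0$ in a polydisc of radius $\rho$ about a real point $x_0$, and let $|F|\leq\delta$ at the real points of this polydisc. Then $|\partial^\alpha F(x_0)|\leq C^{|\alpha|+1}\alpha!\,\delta^\theta$ for all $\alpha$, where $C,\theta>0$ depend only on $C_0$, $\rho$ and the dimension.
\end{lemma}

\begin{proof}
Apply the two constants theorem in the upper and lower half discs, one variable at a time. This gives $|F|\leq C\delta^\theta$ on the polydisc of radius $\rho/2$. Now use Cauchy's estimates.
\end{proof}

\section{The forward problem and the nonlocal Neumann derivative}\label{sec:forward}

A weak solution of \eqref{eq:main} is a function $u\in f+\Ht(\Omega)$ with $\E_\gamma(u,v)=0$ for all $v\in\Ht(\Omega)$. By the Lax--Milgram theorem it exists, is unique and satisfies $\|u\|_{H^s}\leq C\|f\|_{H^s}$.

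\begin{definition}[Reduced Green operator]
For $\varphi\in L^2(\Omega)$, let $u\in\Ht(\Omega)$ be the solution of
\begin{equation}\label{eq:green}
\E_\gamma(u,v)=(a\varphi,v)\quad\text{for all }v\in\Ht(\Omega).
\end{equation}
We set $G_\gamma\varphi:=au$, and
\[
R_\gamma(x,z):=\big(G_\gamma k(z-\cdot),k(x-\cdot)\big)\quad\text{for }x,z\in\Omega_e.
\]
Functions on $\R^n$ are restricted to $\Omega$ before $G_\gamma$ is applied.
\end{definition}

We have $\|u\|_{H^s}\leq C\|\varphi\|_{L^2(\Omega)}$, so the symmetric operators $G_\gamma$ are uniformly bounded on $L^2(\Omega)$. Testing \eqref{eq:green} with the negative part of $u$ shows that $G_\gamma$ preserves nonnegativity. Thus $R_\gamma$ is symmetric and nonnegative. The map $x\mapsto k(x-\cdot)\in L^2(\Omega)$ extends holomorphically near each point of $\Omega_e$. Hence $R_\gamma$ extends holomorphically near each point of $\Omega_e\times\Omega_e$, with neighborhoods and bounds independent of $\gamma$.

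\begin{lemma}\label{lem:DN}
For $f,g\in C_c^\infty(\Omega_e)$,
\begin{equation}\label{eq:DN}
\langle\Lambda_\gamma f,g\rangle=\E_\gamma(f,g)-\int_{\R^{2n}}a(x)a(z)R_\gamma(x,z)g(x)f(z)\,dxdz.
\end{equation}
\end{lemma}

\begin{proof}
Let $w=u_f-f$. By Lemma~\ref{lem:id}(i), $w$ solves \eqref{eq:green} with $\varphi=k*(af)$, and $\E_\gamma(w,g)=-(aw,k*(ag))$.
\end{proof}

The second term in \eqref{eq:DN} is the nonlocal Neumann derivative of $u_f-f$, in the sense of \cite{LRZ22}, tested with $g$.

\section{Exterior determination}\label{sec:ext}

Fix $0\leq\phi\in C_c^\infty(B_1)$ with $\|\phi\|_2=1$, and set $f_{x,\delta}:=\delta^{-n/2}\phi((\cdot-x)/\delta)$ for $0<\delta<1$. Then
\begin{equation}\label{eq:bump}
\|f_{x,\delta}\|_{H^s}^2\leq C\delta^{-2s},\qquad\|f_{x,\delta}\|_1^2=\|\phi\|_1^2\,\delta^n.
\end{equation}

Suppose first that $W_1\cap W_2\neq\emptyset$. After a translation we may fix $B=B_\rho\Subset W_1\cap W_2$. Put $\tau_\gamma:=k*(a\one_{B^c})$ in $B$. For $x\in B$ and small $\delta$, Lemmas~\ref{lem:DN} and \ref{lem:id}(ii) give
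\begin{equation}\label{eq:conc}
\begin{split}
\langle\Lambda_\gamma f_{x,\delta},f_{x,\delta}\rangle&=\E_\gamma(f_{x,\delta},f_{x,\delta})+O(\delta^n)\\
&=\E^B_\gamma(f_{x,\delta},f_{x,\delta})+(af_{x,\delta}^2,\tau_\gamma)+O(\delta^n).
\end{split}
\end{equation}
At a Lebesgue point $x$ of $a$, the functions $a(x+\delta\,\cdot)$ tend to $a(x)$ boundedly and locally in measure. Rescaling the first line of \eqref{eq:conc}, we obtain as in \cite{UZ26}
\begin{equation}\label{eq:ext}
\lim_{\delta\to0}\delta^{2s}\langle\Lambda_\gamma f_{x,\delta},f_{x,\delta}\rangle=\gamma(x)\E_0(\phi,\phi).
\end{equation}

\begin{proposition}[Overlapping sets]\label{prop:overlap}
In this setting, if \eqref{eq:data} holds with small $\eps>0$, then $|m|\leq C\eps$ in $B$ and $|\tau_1-\tau_2|\leq C\eps^{1/3}$ in $B_{\rho/4}$.
\end{proposition}

\begin{proof}
The first bound follows from \eqref{eq:bump} and \eqref{eq:ext}. It implies $|(\E_1^B-\E_2^B)(f,f)|\leq C\eps\|f\|_{H^s}^2$. The functions $\tau_j$ are uniformly bounded in $C^1(B_{\rho/2})$. For $x\in B_{\rho/4}$ and small $\delta$, \eqref{eq:conc} therefore yields
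\[
\lambda|(\tau_1-\tau_2)(x)|\leq|(a_1f_{x,\delta}^2,\tau_1-\tau_2)|+C\delta\leq C(\eps\delta^{-2s}+\delta).
\]
Choose $\delta=\eps^{1/3}$.
\end{proof}

For disjoint sets, the diagonal is reached by analytic continuation.

\begin{proposition}[Disjoint sets]\label{prop:disjoint}
Let $W_1,W_2$ be disjoint subsets of a component $U$ of $\Omega_e$, and let \eqref{eq:data} hold with $\eps=0$. Then $R_1=R_2$ in $U\times U$, and assertion (i) of Theorem~\ref{thm:gauge} holds.
\end{proposition}

\begin{proof}
Let $h=a_2/a_1$ and
\[
F(x,z):=\log\frac{1+R_1(x,z)/k(x-z)}{1+R_2(x,z)/k(x-z)}.
\]
This function is symmetric, and real analytic off the diagonal. Since $n+2s>1$, it belongs to $C^1(U\times U)$, and both $F$ and $\nabla F$ vanish on the diagonal. By \eqref{eq:DN} and Lemma~\ref{lem:id}(i), the hypothesis says that $F(x,z)=\log h(x)+\log h(z)$ in $W_2\times W_1$. Hence $\nabla_x\nabla_zF=0$ there.

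For $n\geq2$ the complement of the diagonal in $U\times U$ is connected. For $n=1$ it has two components, which are exchanged by the symmetry. In both cases $\nabla_x\nabla_zF=0$ off the diagonal. For fixed $x$, the continuous function $\nabla_xF(x,\cdot)$ is thus constant in $U$, and it vanishes at $z=x$. It follows that $F(x,z)=F(z,z)=0$. So $R_1=R_2$, and $h(x)h(z)=1$ in $W_2\times W_1$, which is (i).
\end{proof}

\section{The Liouville reduction for measurable conductivities}\label{sec:liou}

We next determine what $G_\gamma$ says about $\gamma$. For $h\in L^\infty(\R^n)\cap H^s_{loc}(\Omega)$ and $v\in\mathcal C$, the integral $\E_\gamma(h,v)$ converges absolutely. The equation $L_\gamma h=0$ in $\Omega$ means that it vanishes for all $v\in\mathcal C$.

\begin{proposition}\label{prop:doob}
Let $h=a_2/a_1$. Then $G_1=G_2$ if and only if $h\in H^s_{loc}(\Omega)$ and $L_{\gamma_1}h=0$ in $\Omega$.
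\end{proposition}

\begin{proof}
The form $\E_j(v/a_j,v/a_j)$ with domain $a_j\Ht(\Omega)$ is closed and densely defined in $L^2(\Omega)$, and $G_j$ is the inverse of its self-adjoint operator. Hence $G_1=G_2$ if and only if the two forms coincide, that is,
\begin{equation}\label{eq:iso}
h\Ht(\Omega)=\Ht(\Omega)\quad\text{and}\quad\E_2(u,v)=\E_1(hu,hv)\text{ on }\Ht(\Omega).
\end{equation}
This condition implies $h\in H^s_{loc}(\Omega)$, so we may assume the latter in both directions. As $h$ is bounded above and below, we then have $h\mathcal C=\mathcal C$, and \eqref{eq:alg} gives
\[
\E_2(u,v)=\E_1(hu,hv)-\E_1(h,huv)\quad\text{for }u,v\in\mathcal C.
\]
Every element of $\mathcal C$ is of the form $huv$, with $v$ a cutoff function. Thus \eqref{eq:iso} implies $L_{\gamma_1}h=0$. Conversely, if $L_{\gamma_1}h=0$, then multiplication by $h$ is an isometry from $(\mathcal C,\E_2)$ onto $(\mathcal C,\E_1)$, and \eqref{eq:iso} follows by density.
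\end{proof}

Formally, $L_\gamma1=0$ says that $a=G_\gamma\kappa$ in $\Omega$, where $\kappa:=k*(a\one_{\Omega^c})$. Since $\kappa$ is singular at the boundary, we truncate it. Let $d(x):=\dist(x,\Omega^c)$ and
\[
\kappa_\delta:=\kappa\min\{1,(2d/\delta-1)_+\},\qquad0<\delta\leq1,
\]
extended by zero outside $\Omega$. From $\kappa+d|\nabla\kappa|\leq Cd^{-2s}$ we get $\|\kappa_\delta\|_{H^1}\leq C\delta^{-3}$.

\begin{proposition}[Inversion of the reduction]\label{prop:inv}
If $\Omega$ has Lipschitz boundary, then there is $\beta=\beta(n,s,\lambda,\Omega)\in(0,1)$ such that $\|a-G_\gamma\kappa_\delta\|_{L^2(\Omega)}\leq C\delta^\beta$ for all $\gamma\in\Gamma_\lambda$.
\end{proposition}

\begin{proof}
The Lipschitz condition gives $\kappa\geq cd^{-2s}$ and $|\Omega\cap\{d<2\delta\}|\leq C\delta$. Write $G_\gamma\kappa_\delta=au$. By Lemma~\ref{lem:id}(ii),
\[
\E^\Omega_\gamma(u,v)+(a\kappa u,v)=(a\kappa_\delta,v)\quad\text{for }v\in\Ht(\Omega).
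\]
We know that $u\geq0$, and the choice $v=(u-1)_+$ shows that $u\leq1$. Let $w:=1-u$ and $\omega:=d^{s/2}\min\{1,(d/\delta-1)_+\}$. For an integer $p\geq2$ we use the Moser type test function $v=\omega^2w^{p-1}\in\mathcal C$. Since $\kappa_\delta=\kappa$ on its support,
\begin{equation}\label{eq:moser}
c\int_{\{d\geq2\delta\}}d^{-s}w^p\,dx\leq-\E_\gamma^\Omega(w,\omega^2w^{p-1})\leq C\int_SI(x,y)k(x-y)\,dxdy.
\end{equation}
Here, writing arguments as subscripts, $I=(w_x-w_y)(\omega_y^2w_y^{p-1}-\omega_x^2w_x^{p-1})$, and $S\subset\Omega\times\Omega$ is the set where $w_x>w_y$ and $I>0$. On $S$ we have $\omega_y>\omega_x$ and $(w_x/w_y)^{p-1}<(\omega_y/\omega_x)^2$. The inequalities $1-1/X\leq\log X\leq X-1$ then give
\begin{equation}\label{eq:I}
I\leq w_x^p(\omega_y^2-\omega_x^2)\min\Big\{1,\frac2{p-1}\,\frac{\omega_y-\omega_x}{\omega_x}\Big\},
\end{equation}
where the minimum is $1$ if $\omega_x=0$.

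If $d_x\geq2\delta$, put $\sigma=|x-y|/d_x$. Then $\omega_x=d_x^{s/2}$ and $\omega_y-\omega_x\leq d_x^{s/2}\min(\sigma,\sigma^{s/2})$. So the integral over $y$ in \eqref{eq:moser} is at most
\[
\frac{Cw_x^pd_x^{-s}}{p-1}\int_0^\infty\min(\sigma,\sigma^{s/2})^2(2+\sigma^{s/2})\frac{d\sigma}{\sigma^{1+2s}}\leq\frac{C}{p-1}w_x^pd_x^{-s}.
\]
If $d_x<2\delta$, put $\sigma=|x-y|/\delta$. Distinguishing the cases $\omega_y\leq2\omega_x$ and $\omega_y>2\omega_x$ in \eqref{eq:I}, we find $I\leq6(\omega_y-\omega_x)^2\leq C\delta^s\min(\sigma,\sigma^{s/2})^2$. So the integral over $y$ is at most $C\delta^{-s}$.

These constants do not depend on $p$. We fix $p$ so large that the first contribution is absorbed by the left-hand side of \eqref{eq:moser}. This leaves $\int_\Omega w^p\,dx\leq C\delta^{1-s}$. As $a-G_\gamma\kappa_\delta=aw$ in $\Omega$, the claim holds with $\beta=(1-s)/p$.
\end{proof}

\section{Quantitative Runge approximation}\label{sec:runge}

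The use of the inversion $y^*:=y/|y|^2$ to reduce unique continuation to a moment problem goes back to Riesz \cite{Rie38}. We need a quantitative form of this argument. For a polynomial $P$, let $|P|_1$ be the sum of the moduli of its coefficients.

\begin{lemma}\label{lem:mom}
There is an explicit linear map $P\mapsto P^\sharp$ on polynomials such that
\begin{equation}\label{eq:mom}
P^\sharp(\partial_x)k(x-y)|_{x=0}=k(y)P(y^*)\quad\text{for }y\neq0.
\end{equation}
If $\deg P\leq D$, then $P^\sharp=\sum_{|\alpha|\leq D}b_\alpha z^\alpha$ with $\sum\alpha!|b_\alpha|\leq C^{D+1}|P|_1$.
\end{lemma}

\begin{proof}
Let $H$ be a homogeneous harmonic polynomial of degree $l$, and let $(\nu)_l$ denote the rising factorial. We have
\[
\Delta|x|^{-2\nu}=4\nu(\nu+1-\tfrac n2)|x|^{-2\nu-2},\qquad H(\partial)|x|^{-2\nu}=(-2)^l(\nu)_lH(x)|x|^{-2\nu-2l}.
\]
Hence, for $P=|z|^{2j}H(z)$, \eqref{eq:mom} holds with $P^\sharp:=P/c_{j,l}$, where
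\[
c_{j,l}=2^{2j+l}(\tfrac n2+s)_{j+l}(1+s)_j\geq(j+l)!\,j!\geq2^{-2j-l}(2j+l)!.
\]
A homogeneous polynomial $P$ of degree $D$ is a sum of such terms with $2j+l=D$, and the sum is orthogonal in $L^2(S^{n-1})$. So $\|P^\sharp\|_{L^2(S^{n-1})}\leq2^D\|P\|_{L^2(S^{n-1})}/D!$. On homogeneous polynomials of degree $D$, this norm and $|\cdot|_1$ are equivalent up to factors $C^{D+1}$, as one sees by expanding in Legendre polynomials on $[-1,1]^n$. Since $\alpha!\leq|\alpha|!$, the estimate follows by summing over homogeneous parts.
\end{proof}

Let $e_\xi(y):=e^{\mathrm i\xi\cdot y}$.

\begin{proposition}[Runge approximation of plane waves]\label{prop:runge}
Let $x_0\in\Omega_e$. For all $N\geq1$ and $|\xi|\leq N$ there are numbers $b_\alpha$, $|\alpha|\leq CN$, such that
\[
\sum\alpha!|b_\alpha|\leq e^{CN},\qquad\sup_{y\in\Omega}\Big|e_\xi(y)-\sum b_\alpha(\partial^\alpha k)(x_0-y)\Big|\leq e^{-N}.
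\]
\end{proposition}

\begin{proof}
We may assume $x_0=0$. Choose $0<\sigma_0<\sigma_1$ with $\sigma_0\leq|y^*|^2\leq\sigma_1$ in $\Omega$. We have $e_\xi(y)=k(y)\Phi(y^*,|y^*|^2)$, where
\[
\Phi(z,\sigma):=C_{n,s}^{-1}\sigma^{-n/2-s}e^{\mathrm i\xi\cdot z/\sigma}.
\]
The points $(y^*,|y^*|^2)$ lie in the polydisc $\{|z_j|\leq\sigma_1^{1/2},\ |\sigma-\sigma_1|\leq\sigma_1-\sigma_0\}$. On the concentric polydisc enlarged by a suitable fixed factor $\vartheta>1$, the function $\Phi$ is holomorphic and bounded by $e^{CN}$. Its Taylor polynomial $\Phi_D$ of degree $D$ at $(0,\sigma_1)$ therefore approximates it on the smaller polydisc with error at most $Ce^{CN}\vartheta^{-D}$. Moreover, $P(z):=\Phi_D(z,|z|^2)$ has degree at most $2D$, and $|P|_1\leq e^{CN}C^D$. Take $D=\lceil C'N\rceil$ with a large constant $C'$ and apply Lemma~\ref{lem:mom}.
\end{proof}

\begin{proposition}\label{prop:low}
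Let $\gamma_1=\gamma_2$ in $W_1\cup W_2$, and let \eqref{eq:data} hold with small $\eps>0$. There is $c>0$ such that, with $N=c|\log\eps|$,
\begin{equation}\label{eq:low}
|((G_1-G_2)e_\xi,e_\eta)|\leq Ce^{-N}\quad\text{for }|\xi|,|\eta|\leq N.
\end{equation}
Consequently, if $\varphi=\Pi_N\varphi$ and $\|\varphi\|_2\leq1$, then $\psi=(G_1-G_2)\varphi$ satisfies $\|\psi\|_1\leq C$ and $\hat\psi=\ON$ on $B_N$.
\end{proposition}

\begin{proof}
Choose balls $V_j\Subset W_j$ with disjoint closures and centers $z_0\in V_1$, $x_0\in V_2$. Let $T=R_1-R_2$. For $(x,z)$ near $(x_0,z_0)$, insert $f_{z,\delta}$ and $f_{x,\delta}$ into \eqref{eq:DN}. The terms $\E_j(f,g)$ agree by Lemma~\ref{lem:id}(i). Since $T$ is uniformly Lipschitz on $V_2\times V_1$ and the weights are positive, \eqref{eq:bump} gives $|T(x,z)|\leq C(\delta+\eps\delta^{-n-2s})$. We take $\delta=\eps^{1/(n+3)}$ and obtain from Lemma~\ref{lem:small}, for some $\theta>0$,
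\[
|\partial_x^\alpha\partial_z^{\alpha'}T(x_0,z_0)|\leq C^{|\alpha|+|\alpha'|+1}\alpha!\,\alpha'!\,\eps^\theta.
\]
The derivative on the left equals $((G_1-G_2)(\partial^{\alpha'}k)(z_0-\cdot),(\partial^\alpha k)(x_0-\cdot))$. By Proposition~\ref{prop:runge} at $z_0$ and $x_0$, the left-hand side of \eqref{eq:low} is at most $Ce^{-N}+e^{C_1N}\eps^\theta$ for any $N\geq1$. Choose $c=\theta/(C_1+1)$. The last assertion follows by Fourier inversion, because $\|\hat\varphi\|_1\leq CN^{n/2}$.
\end{proof}

\section{The global stability}\label{sec:global}

The estimates in Theorems~\ref{thm:stab} and \ref{thm:bdry} are trivial unless $\eps$ is small, which we assume. For Theorem~\ref{thm:stab} it suffices to show that, with $N=c|\log\eps|$,
\begin{equation}\label{eq:master}
\|\zeta m\|_{H^{-r}}\leq CN^{-r}\|\zeta m\|_2+\ON\quad\text{for every }r\geq0.
\end{equation}
Indeed, this gives $\|\zeta m\|_2^2\leq M\|\zeta m\|_{H^{-t}}\leq CN^{-t}\|\zeta m\|_2+CN^{-2t}$, and hence $\|\zeta m\|_2\leq CN^{-t}$. A second application of \eqref{eq:master} yields \eqref{eq:stab}.

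\subsection{Overlapping measurement sets}

\begin{proof}[Proof of Theorem~\ref{thm:stab} in case (a)]
Let $B=B_\rho$ be as in Section~\ref{sec:ext}. The function $\tau:=\tau_1-\tau_2=k*(m\one_{B^c})$ is holomorphic and uniformly bounded in a fixed polydisc about $0$. By Proposition~\ref{prop:overlap} and Lemma~\ref{lem:small}, $|\partial^\alpha\tau(0)|\leq C^{|\alpha|+1}\alpha!\,\eps^\theta$ for some $\theta>0$. Define
\[
\psi(z):=m(z^*)|z|^{2s-n}\one_{\{|z|<1/\rho\}},
\]
so that $\|\psi\|_1\leq C$. By \eqref{eq:mom} and the substitution $z=y^*$,
\begin{equation}\label{eq:moments}
C_{n,s}\int P\psi\,dz=P^\sharp(\partial)\tau(0)
\end{equation}
for every polynomial $P$. Hence $|\int z^\alpha\psi\,dz|\leq C^{|\alpha|+1}\eps^\theta$, and the exponential series gives $|\hat\psi(\xi)|\leq C\eps^\theta e^{C|\xi|}$. For small $c$ we get $|\hat\psi|\leq Ce^{-N}$ on $B_N$.

Choose $\zeta'\in C_c^\infty(\R^n\setminus\{0\})$ equal to $\zeta$ outside $B$, and let $\tilde\zeta(z)=\zeta'(z^*)|z|^{n-2s}$. Then $(\zeta m\one_{B^c})(z^*)=\tilde\zeta(z)\psi(z)$. On functions supported in a fixed compact subset of $\R^n\setminus\{0\}$, the inversion preserves Sobolev norms up to constants. So \eqref{eq:freq} gives \eqref{eq:master} for $m\one_{B^c}$. Finally, $\|m\one_B\|_2\leq C\eps=\ON$ by Proposition~\ref{prop:overlap}.
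\end{proof}

\subsection{Interior determination from arbitrary sets}

\begin{proof}[Proof of Theorem~\ref{thm:stab} in case (b)]
Let $N$ be as in Proposition~\ref{prop:low}. By Lemma~\ref{lem:freq}, \eqref{eq:master} follows once we show that $\|\Pi_Nm\|_2\leq C_LN^{-L}$ for every $L>0$. Fix $L$ and put $\mu:=\|m\|_{H^{-L}}\leq C$. Since $k$ is smooth away from the origin,
\begin{equation}\label{eq:far}
|k*m(x)|\leq C_\delta\,\mu\quad\text{for }x\in\Omega\text{ with }\dist(x,K)\geq\delta.
\end{equation}
Take $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$ and $\chi=1$ on a fixed neighborhood of $K$. By \eqref{eq:far}, if $\Omega\cap\{\chi\neq1\}$ has sufficiently small measure, then
\begin{equation}\label{eq:chi}
\|G_2\|_{L^2\to L^2}\,\|(1-\chi)\,k*m\|_{L^2(\Omega)}\leq\mu/4.
\end{equation}
We fix such a $\chi$, independently of the conductivities. We also fix $\zeta_0,\zeta_1,\ldots\in C_c^\infty(\Omega\setminus K)$ with $\zeta_0=1$ near $\supp\nabla\chi$ and $\zeta_{i+1}=1$ near $\supp\zeta_i$.

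Let $\varphi=\Pi_N\varphi$ be real with $\|\varphi\|_2\leq1$. Write
\[
G_j\varphi=a_ju_j,\qquad\psi:=a_1u_1-a_2u_2,\qquad w:=u_1-u_2.
\]
Then $\|u_j\|_{H^s}\leq C$, and $\psi=a_1w$ outside $K$. By Proposition~\ref{prop:low}, Lemma~\ref{lem:freq} applies to $\psi$. Let $X_i:=\|\zeta_iw\|_2$ and $Y_i:=\|\zeta_iw\|_{H^s}$. These are bounded by constants depending on $i$.

\medskip
{\it Step 1. $Y_0\leq C(N^{-L}+N^{-s}\mu)$.}
\medskip

By \eqref{eq:freq},
\[
\lambda X_i^2\leq(\zeta_i\psi,\zeta_iw)\leq\|\zeta_i\psi\|_{H^{-s}}Y_i\leq CN^{-s}X_iY_i+\ON,
\]
and therefore
\begin{equation}\label{eq:X}
X_i\leq CN^{-s}Y_i+\ON.
\end{equation}
Next let $v=\zeta_i^2w$ and $\eta=\zeta_{i+1}$. Since $a_1=a_2$ on $\supp v$, \eqref{eq:green} gives $\E_1(u_1,v)=\E_2(u_2,v)$. We split $u_j=\eta u_j+(1-\eta)u_j$ and use Lemma~\ref{lem:id}(i) and (iv) to obtain
\[
\E_1(\eta w,v)=\big(a_1v,\;k*((1-\eta)\psi)-u_2\,(k*m)\big).
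\]
For $x\in\supp\zeta_i$, the functions $(1-\eta)k(x-\cdot)$ agree on $\Omega$ with a bounded family of Schwartz functions. Thus $k*((1-\eta)\psi)=\ON$ on $\supp\zeta_i$. Now Lemma~\ref{lem:id}(v), applied to $\eta w$ with the cutoff $\zeta_i$, and \eqref{eq:far} yield
\[
Y_i^2\leq C(X_{i+1}^2+X_i\mu)+\ON.
\]
Inserting \eqref{eq:X}, we find
\[
Y_i\leq C_iN^{-s}(Y_{i+1}+\mu)+\ON.
\]
The claim follows after $\lceil L/s\rceil$ iterations.

\medskip
{\it Step 2. $\|\Pi_Nm\|_2\leq CN^{-L}$.}
\medskip

Testing \eqref{eq:green} with $\chi$ gives $(m,\varphi)=\E_1(u_1,\chi)-\E_2(u_2,\chi)$. By Lemma~\ref{lem:id}(iii),
\[
\E_j(u_j,\chi)=\E_j(\zeta_0u_j,\chi)+((1-\zeta_0)a_ju_j,\varrho_j),
\]
where $\varrho_1-\varrho_2=(\chi-1)\,k*m$. By Lemma~\ref{lem:id}(iv), $(\E_1-\E_2)(\zeta_0u_2,\chi)=(\zeta_0a_2u_2,(\chi-1)\,k*m)$. Altogether,
\[
(m,\varphi)=\E_1(\zeta_0w,\chi)+((1-\zeta_0)\varrho_1,\psi)+(G_2\varphi,(\chi-1)\,k*m).
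\]
The first term is bounded by $CY_0$. The second is $\ON$, because $(1-\zeta_0)\varrho_1$ is smooth with uniform local bounds. The third is at most $\mu/4$ in modulus by \eqref{eq:chi}. Taking the supremum over $\varphi$ and using Step 1, we get for large $N$
\[
\|\Pi_Nm\|_2\leq CN^{-L}+\tfrac12\mu\leq CN^{-L}+\tfrac12\|\Pi_Nm\|_2+\tfrac12N^{-L}\|m\|_2.
\]
This proves the claim for large $N$. For bounded $N$ it is trivial.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:bdry} and \ref{thm:gauge}}

\begin{proof}[Proof of Theorem~\ref{thm:bdry}]
The two conductivities have the same function $\kappa_\delta$. By Proposition~\ref{prop:inv}, $\|m-(G_1-G_2)\kappa_\delta\|_2\leq C\delta^\beta$. We apply Proposition~\ref{prop:low} to $\Pi_N\kappa_\delta$ and use $\|\kappa_\delta-\Pi_N\kappa_\delta\|_2\leq C\delta^{-3}N^{-1}$. This gives
\[
\|\Pi_Nm\|_2\leq C(\delta^\beta+\delta^{-3}N^{-1}).
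\]
With $\delta=N^{-1/4}$ we conclude that $\|m\|_{H^{-r}}\leq CN^{-\beta/4}+MN^{-r-t}$. So we may take $\beta_0=\beta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Suppose that the data agree. Then $R_1=R_2$ in $W_2\times W_1$ and (i) holds. Under the first hypothesis this is Proposition~\ref{prop:disjoint}, and under the second it follows directly from \eqref{eq:DN}. We differentiate $R_1-R_2$ and let $N\to\infty$ in Proposition~\ref{prop:runge}. This shows $((G_1-G_2)e_\xi,e_\eta)=0$ for all $\xi,\eta$. Hence $G_1=G_2$, and Proposition~\ref{prop:doob} gives (ii).

Conversely, (ii) implies $G_1=G_2$ and thus $R_1=R_2$, while (i) implies $a_1(x)a_1(z)=a_2(x)a_2(z)$ in $W_2\times W_1$. By \eqref{eq:DN} and Lemma~\ref{lem:id}(i), the data agree.
\end{proof}

\subsection{Reconstruction}\label{sec:rec}
Suppose first that $W_1\cap W_2\neq\emptyset$, and let $B=B_\rho$ be as in Section~\ref{sec:ext}. Formula \eqref{eq:ext} gives $\gamma$ in $B$, and hence the form $\E^B_\gamma$. By \eqref{eq:conc}, for almost every $x\in B$,
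\[
\tau_\gamma(x)=\frac1{a(x)}\lim_{\delta\to0}\Big(\langle\Lambda_\gamma f_{x,\delta},f_{x,\delta}\rangle-\E_\gamma^B(f_{x,\delta},f_{x,\delta})\Big).
\]
The computation leading to \eqref{eq:moments} shows that
\[
\int_{|z|<1/\rho}a(z^*)|z|^{2s-n}e^{-\mathrm i\xi\cdot z}\,dz=\frac1{C_{n,s}}\sum_\alpha\frac{(-\mathrm i\xi)^\alpha}{\alpha!}(z^\alpha)^\sharp(\partial)\tau_\gamma(0).
\]
Fourier inversion then gives $\gamma$ in $\R^n\setminus B$.

Suppose next that $W_1,W_2$ are arbitrary, $\Omega$ has Lipschitz boundary and $\gamma$ is known outside $\Omega$. Then \eqref{eq:DN} gives $R_\gamma$ near a point $(x_0,z_0)\in W_2\times W_1$ with $x_0\neq z_0$. Proposition~\ref{prop:runge} expresses $(G_\gamma e_\xi,e_\eta)$ as a limit of explicit combinations of derivatives of $R_\gamma$ at this point. These numbers determine $G_\gamma$, since plane waves span a dense subspace of $L^2(\Omega)$. Finally, $\kappa_\delta$ is known, and $\gamma^{1/2}=\lim_{\delta\to0}G_\gamma\kappa_\delta$ in $L^2(\Omega)$ by Proposition~\ref{prop:inv}.

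\section{Optimality of the exponent}\label{sec:opt}

Perturbations of high angular frequency were used in \cite{Man01}. The fractional instability results \cite{RS18,CRTZ24} adapt the entropy argument of that work. Here we compare a real conductivity with one of its rotations.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Translations and dilations only change the constants, so let the given ball be $B_4$. Let $O_\sigma$ be the rotation by the angle $\sigma$ in the $(x_1,x_2)$-plane. Fix a nonzero $\vartheta\in C_c^\infty(B_1)$ which is invariant under these rotations, vanishes near $\{x_1=x_2=0\}$ and satisfies $0\leq\vartheta\leq1-\lambda$. Set
\[
m_N:=\vartheta\cos\big(N\arg(x_1+\mathrm ix_2)\big),\qquad\gamma_\pm^{1/2}:=1\pm N^{-t}m_N.
\]
We have $\|m_N\|_2\geq c$ and $\|m_N\|_{H^l}\leq C_lN^l$ for $l\geq0$. Hence $\|m_N\|_{H^{-r}}\geq\|m_N\|_2^2/\|m_N\|_{H^r}\geq cN^{-r}$. It remains to compare the DN maps.

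Let $Q_\pm$ and $Q_0$ be the DN forms on $H^s(\R^n)$ of the conductivities $\gamma_\pm$ and $1$ for the domain $B_4$. We decompose functions into angular Fourier modes and call the modes $|j|<N/2$ \emph{low} and the others \emph{high}. This splitting is orthogonal in $H^s(\R^n)$.

\medskip
{\it Step 1. If $g$ is low, then $Q_+(g,g)=Q_-(g,g)$.}
\medskip

The function $\sigma\mapsto Q_+(g\circ O_\sigma,g\circ O_\sigma)$ is a trigonometric polynomial of degree less than $N$. It has period $2\pi/N$, so it is constant. Its value at $\pi/N$ is $Q_-(g,g)$.

\medskip
{\it Step 2. If $g$ is high, then $|(Q_\pm-Q_0)(f,g)|\leq Ce^{-cN}\|f\|_{H^s}\|g\|_{H^s}$ for all $f$.}
\medskip

We use the following fact. If $F$ is holomorphic and bounded by one in a fixed complex neighborhood of $\overline{B_\rho}$, then its high part has norm at most $Ce^{-cN}$ in $C^1(B_\rho)$. Indeed, $\sigma\mapsto F(O_\sigma x)$ and its gradient in $x$ extend boundedly to a strip of fixed width. Applying this to $k(x-\cdot)$ on $B_1$ gives $|k*m_N(x)|\leq Ce^{-cN}$ for $|x|\geq2$.

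Normalize $\|f\|_{H^s}=\|g\|_{H^s}=1$. Let $u$ be the solution in $B_4$ for $\gamma_\pm$ with datum $f$, and let $v$ be the solution for the conductivity $1$ with datum $g$. Then $v$ is high and
\[
(Q_\pm-Q_0)(f,g)=(\E_{\gamma_\pm}-\E_0)(u,v).
\]
Since $v$ is $s$-harmonic in $B_4$, the Poisson formula of Riesz \cite{Rie38,Lan72} states that
\[
v(x)=c_{n,s}\int_{|y|>\rho}\Big(\frac{\rho^2-|x|^2}{|y|^2-\rho^2}\Big)^s\frac{v(y)}{|x-y|^n}\,dy\quad\text{for }|x|<\rho<4.
\]
After averaging over $7/2<\rho<4$, the kernel is holomorphic in $x$ near $\overline{B_3}$ and bounded by $C(1+|y|)^{-n-2s}$. Thus the above fact applies to $v$. For a radial $\eta\in C_c^\infty(B_3)$ with $\eta=1$ on $B_2$, we get $\|\eta v\|_{H^s}\leq Ce^{-cN}$.

The remainder $v':=(1-\eta)v$ is high and vanishes in $B_2$. So $k*v'$ is high and extends to a uniformly bounded holomorphic function near $\overline{B_1}$. Hence $|k*v'|\leq Ce^{-cN}$ in $B_1$. Step 2 now follows from
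\[
(\E_{\gamma_\pm}-\E_0)(u,v')=\pm N^{-t}\big((uv',k*m_N)-(um_N,k*v')\big).
\]

\medskip
{\it Step 3. Passage to $\Omega$.}
\medskip

By Steps 1 and 2, $|(Q_+-Q_-)(g,g)|\leq Ce^{-cN}\|g\|_{H^s}^2$ for all $g\in H^s(\R^n)$. Since $B_4\subset\Omega$, the Dirichlet principle gives
\[
\langle\Lambda_{\gamma_\pm}f,f\rangle=\min\{Q_\pm(g,g)\,;\,g\in f+\Ht(\Omega)\}.
\]
The minimum is attained at the solution of \eqref{eq:main}, whose norm is at most $C\|f\|_{H^s}$. Using each minimizer as a competitor for the other problem, we obtain $|\langle(\Lambda_{\gamma_+}-\Lambda_{\gamma_-})f,f\rangle|\leq Ce^{-cN}\|f\|_{H^s}^2$. The theorem follows by polarization.
\end{proof}

\appendix
\section{Discussion of the fractional Schr\"odinger equation}\label{sec:app}

The same method closes the gap between the exponents in \cite{RS20} and \cite{RS18} for potentials that agree near the boundary. Let $q$ be real and bounded, and assume that $0$ is not a Dirichlet eigenvalue of $(-\Delta)^s+q$ in $\Omega$. Denote the inverse of the Dirichlet realization by $G_q$, and let $\langle\Lambda_qf,g\rangle=\E_0(u_f,g)+\int_\Omega qu_fg\,dx$ be the DN map.

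\begin{theorem}
Let $t>0$, and let $q_1,q_2$ be such potentials. Suppose that they agree outside a compact set $K\subset\Omega$ and that $\|q_j\|_\infty+\|q_j\|_{H^t}+\|G_{q_j}\|_{L^2\to L^2}\leq M$. If $\Lambda_{q_1}-\Lambda_{q_2}$ satisfies the bound \eqref{eq:data} with $0<\eps<1/2$, then
\[
\|q_1-q_2\|_2\leq C|\log\eps|^{-t}.
\]
If $n\geq2$, $K$ has interior points and $M$ is large enough, the exponent cannot be increased.
\end{theorem}

\begin{proof}
Formula \eqref{eq:DN} holds with $a=1$ and with $G_{q_j}$ in place of $G_\gamma$. Hence so does Proposition~\ref{prop:low}. Let $q=q_1-q_2$, choose $\chi\in C_c^\infty(\Omega)$ equal to one on $K$, and put
\[
\varphi:=\Pi_N((-\Delta)^s\chi+q_2\chi),\qquad w:=(G_{q_2}-G_{q_1})\varphi.
\]
Then $\hat w=\ON$ on $B_N$, $\|G_{q_2}\varphi-\chi\|_2\leq CN^{-t}$ and
\[
((-\Delta)^s+q_1)w=qG_{q_2}\varphi\quad\text{in }\Omega.
\]
It follows that $\|w\|_{H^s}\leq C(\|q\|_2+N^{-t})$, and so $\|w\|_2\leq C(N^{-s}\|q\|_2+N^{-t})$. Multiplying the equation by $\chi$ gives
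\[
\|q-\chi(-\Delta)^sw\|_2\leq C(N^{-s}\|q\|_2+N^{-t}).
\]
By Lemma~\ref{lem:freq}, $\|\Pi_{N/2}(\chi(-\Delta)^sw)\|_2=\ON$. Since $\|q-\Pi_{N/2}q\|_2\leq CN^{-t}$, we obtain $\|q\|_2\leq C(N^{-s}\|q\|_2+N^{-t})$. For large $N$ this is the asserted estimate.

For optimality take $q_\pm=\pm N^{-t}m_N$, with $m_N$ as in Section~\ref{sec:opt} and the ball inside $K$. For large $N$ the corresponding forms are uniformly coercive on $\Ht(\Omega)$, so Steps 1 and 3 are unchanged. In Step 2 one has $(Q_\pm-Q_0)(f,g)=(q_\pm u,v)$, and $|v|\leq Ce^{-cN}$ in $B_1$.
\end{proof}

\end{document}
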